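\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\title{Bulk Universality for Complex Non-Hermitian Matrices by Direct Comparison with the Ginibre Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N\times N$ matrices whose entries are i.i.d.\ complex random variables with finite moments. We give a short proof of the theorem of Maltsev and Osman that the bulk correlation functions converge to those of the complex Ginibre ensemble. The matrix is compared directly with a Ginibre matrix, and three elementary symmetries of the log-determinant show that the third and fourth moments do not contribute. The proof needs no analysis of Gauss-divisible matrices and no multi-resolvent local law.
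\end{abstract}

\section{Introduction}

On the scale of the eigenvalue spacing, the spectrum of a large random matrix is expected to forget the distribution of the entries. For non-Hermitian matrices with i.i.d.\ complex entries, the predicted limit is the one found by Ginibre \cite{Gin} in the Gaussian case. Tao and Vu \cite{TV} confirmed this when four moments of the entries agree with those of a Gaussian. Maltsev and Osman \cite{MO} removed the conditions on the third and fourth moments in the bulk.

The proof in \cite{MO} follows the scheme developed for Hermitian matrices \cite{EPRSY}:
\begin{enumerate}
\item control the resolvent by local laws;
\item compute the local statistics after a small Gaussian matrix has been added;
\item remove the Gaussian matrix by moment matching.
\end{enumerate}
Almost all of the work lies in the second step. It combines a partial Schur decomposition, Grassmann integration, Laplace's method for a matrix integral, the Harish-Chandra--Itzykson--Zuber formula and concentration estimates on spheres, and it requires a two-resolvent local law. The extensions to real matrices \cite{DY,Osr} and to sparse matrices \cite{Oss} take the same route. Other treatments of the deformed Ginibre ensemble \cite{ASS,Zh} also rest on the asymptotics of exact integral formulas.

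The purpose of this paper is to show that the second step can be omitted. Let $\Phi$ be a regularised local statistic, and interpolate between the given entries and Gaussian ones. The derivatives of $\Phi$ in the entries are essentially of order one. The third moments therefore appear to contribute $N^{1/2}$, and the fourth moments a quantity of order one, which is why four moments are usually matched. However, $\Phi$ has three symmetries. It is invariant under unitary conjugation. It hardly changes when one row of $X-z$ is multiplied by a constant, since this multiplies the determinant by the same constant. Finally, a shift of the whole diagonal only translates the test function. We turn these facts into linear relations between the expected derivatives of $\Phi$, and a handful of the relations force the unwanted terms to vanish.

The framework of the comparison is standard. We use Girko's formula \cite{Gir} as in \cite{TV}, resolvent expansions as in \cite{EYY}, and the interpolation of Knowles and Yin \cite{KY}. Our treatment of the third order terms is a version of the unmatched index argument of Schnelli and Xu \cite{SX}, which was applied to non-Hermitian matrices in \cite{CESX}. Gaussian invariance is also used in \cite{SX}, to handle fourth order terms at the Hermitian edge. Bourgade and Huang \cite{BH} recently avoided Gauss-divisible matrices in the Hermitian bulk by proving that the loop equations characterise the limit. Our relations likewise come from a change of variables and integration by parts, but we need only finitely many of them and no uniqueness theorem. To our knowledge, the cancellation of the fourth order term in Section \ref{sec:fourth} is new.

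At the edge of the spectrum, a proof by comparison alone was given by Cipolloni, Erd\H{o}s and Schr\"oder \cite{CESe}. It exploits the smallness of the Hermitised resolvent there, which has no counterpart in the bulk.

\section{Main Results}

We write $E_{ab}$ for the matrix units, $\|G\|_{\max}$ for the largest modulus of an entry of $G$, and $d\zeta$ for Lebesgue measure on $\C$. Let $\xi$ be a complex random variable such that
\begin{equation}\tag{A}\label{A}
\E\xi=\E\xi^2=0,\qquad \E|\xi|^2=1,\qquad \E|\xi|^p<\infty\quad\text{for all }p.
\end{equation}
Let $A$ be the $N\times N$ matrix whose entries are independent copies of $N^{-1/2}\xi$. Let $B$ be a complex Ginibre matrix, which is the case of Gaussian $\xi$.

The condition $\E\xi^2=0$ is the usual meaning of the complex case. It is left implicit in \cite[Theorem 2.2]{MO}, whose conclusion fails for real entries at real points. It is a hypothesis of the two-resolvent law used in that proof \cite[Assumption 1]{CESm}, and the theorem is quoted with it in \cite[Section 1]{Oss}. We do not assume that $\xi$ has a density, or that its real and imaginary parts are independent.

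Fix $z\in\C$ with $|z|<1$. Throughout, the variables $w$ and $\zeta$ are related by
\[
w=z+N^{-1/2}\zeta .
\]
For an $N\times N$ matrix $X$, define the Hermitisation, its resolvent (for $y>0$) and the regularised log-determinant (for $y\geq0$) by
\begin{gather*}
\mc H_w:=\begin{pmatrix}0&X-w\\X^*-\bar w&0\end{pmatrix},\qquad G_w(y):=(\mc H_w-iy)^{-1},\\
\ell_y(w):=\log\det\big((X-w)(X-w)^*+y^2\big).
\end{gather*}
For $f\in C_c^\infty(\C)$ set
\[
L_y(f):=\frac1{4\pi}\int_\C\Delta f(\zeta)\,\ell_y(w)\,d\zeta .
\]
If $z_1,\dots,z_N$ are the eigenvalues of $X$, then $\Delta\log|\zeta|^2=4\pi\delta_0$ gives Girko's formula
\begin{equation}\label{girko}
L_0(f)=\sum_{j=1}^Nf\big(\sqrt N(z_j-z)\big).
\end{equation}
Our first result compares the regularised statistics of $A$ and $B$.

\begin{theorem}\label{thm1}
Let $0<\epsilon<1/4$ and $\eta=N^{-1-\epsilon}$. Fix $f_1,\dots,f_k\in C_c^\infty(\C)$ and regard $\Phi:=\prod_{j=1}^kL_\eta(f_j)$ as a function of $X$. Then
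\[
\E\Phi(A)-\E\Phi(B)=O(N^{-1/2+C\epsilon}),
\]
where $C$ is an absolute constant.
\end{theorem}

Removing the regularisation gives the universality theorem \cite[Theorem 2.2]{MO}. Let
\[
\rho^{(k)}_{GinUE}(\boldsymbol\zeta):=\det\Big[\frac1\pi e^{-\frac12(|\zeta_j|^2+|\zeta_l|^2)+\bar\zeta_j\zeta_l}\Big]_{j,l=1}^k .
\]

\begin{theorem}\label{thm2}
Assume \eqref{A} and let $z_1,\dots,z_N$ be the eigenvalues of $A$. For every fixed $|z|<1$, $k\geq1$ and $f\in C_c(\C^k)$,
\begin{equation}\label{main}
\lim_{N\to\infty}\E\sum_{i_1,\dots,i_k\text{ distinct}}f\big(\sqrt N(z_{i_1}-z),\dots,\sqrt N(z_{i_k}-z)\big)=\int_{\C^k}f(\boldsymbol\zeta)\rho^{(k)}_{GinUE}(\boldsymbol\zeta)\,d\boldsymbol\zeta .
\end{equation}
\end{theorem}

The proofs use the three results quoted at the start of the next section, all of which predate \cite{MO}. The intermediate result \cite[Theorem 2.1]{MO}, on Gaussian perturbations of a deterministic matrix, is the step that we bypass. It is neither used nor reproved here.

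\section{Preliminaries}

Let $\mc X$ be the class of $N\times N$ random matrices $X$ with independent entries such that the law of each $\sqrt NX_{ab}$ is a convex combination of the law of $\xi$ and the standard complex Gaussian law. The weights may depend on $a$, $b$ and $N$. All these laws satisfy \eqref{A} with uniform moment bounds.

We write $P\prec Q$, or $P=O_\prec(Q)$, if for all $\delta,D>0$ we have $\Pr(|P|>N^\delta Q)\leq N^{-D}$ for large $N$. All estimates are uniform in $X\in\mc X$ and in the matrix indices.

\begin{prop}[Local law, {\cite[Theorem 5.2]{AEK}}; see also \cite{BYY}]\label{ll}
Fix $\omega,\delta>0$. There is a deterministic function $m_w(y)$, common to all $X\in\mc X$, such that
\[
\|G_w(y)\|_{\max}\prec1,\qquad \tr G_w(y)-2Nm_w(y)\prec\frac1y,
\]
uniformly in $|w|\leq1-\omega$ and $N^{-1+\delta}\leq y\leq N$.
\end{prop}
By a union bound over a fine net, these estimates hold for all such $w$ and $y$ simultaneously.

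\begin{prop}[Least singular value, {\cite[Theorem 3.2]{TVs}}]
Fix $a\geq0$ and $\gamma\geq1/2$. For deterministic $M$ with $\|M\|\leq N^\gamma$,
\[
\Pr\big(s_{\min}(\sqrt NA+M)\leq N^{-(2a+1)\gamma}\big)=O\big(N^{-a+o(1)}+\Pr(\|\sqrt NA\|\geq N^\gamma)\big).
\]
\end{prop}
Given $b>0$, take $a=2b/3$ and $\gamma=(1/2+b)/(2a+1)>1/2$. With the standard bound $\|A\|\prec1$, we obtain for large $N$
\begin{equation}\label{lsv}
\sup_{|w|\leq1}\Pr\big(s_{\min}(A-w)\leq N^{-1-b}\big)\leq N^{-b/2}.
\end{equation}

\begin{prop}[Gaussian case, \cite{Gin}; see also {\cite[Section 1]{TV}}]\label{gin}
The limit \eqref{main} holds for the Ginibre matrix $B$.
\end{prop}

We record three routine consequences. Below, $\zeta$ ranges over a fixed compact set $K$ containing the supports of all test functions. The first lemma uses the monotonicity argument of \cite{BKY}.

\begin{lemma}
For $0<y\leq1/N$ we have
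\begin{equation}\label{Gbound}
\sup_{\zeta\in K}\|G_w(y)\|_{\max}\prec\frac1{Ny}.
\end{equation}
\end{lemma}
\begin{proof}
We have $\partial_yG=iG^2$ and $GG^*=G^*G=y^{-1}\Im G$. By Cauchy--Schwarz, $\|\partial_yG\|_{\max}\leq y^{-1}\|G\|_{\max}$, and hence
\begin{equation}\label{mono}
y\mapsto y\|G_w(y)\|_{\max}\quad\text{is non-decreasing.}
\end{equation}
Now apply Proposition \ref{ll} at $N^{-1+\delta}$ with $\delta$ arbitrarily small.
\end{proof}

\begin{lemma}\label{reg}
Let $X=A$ or $X=B$. For fixed $p\geq1$ and large $N$,
\[
\E|L_\eta(f)-L_0(f)|^p\leq N^{-\epsilon/5}.
\]
\end{lemma}
\begin{proof}
Let $s_j$ be the singular values of $X-w$ and put
\[
R:=\ell_\eta(w)-\ell_0(w)=\sum_j\log\Big(1+\frac{\eta^2}{s_j^2}\Big),\qquad
T:=\sum_j\frac1{1+N^2s_j^2}=\frac{\Im\tr G_w(1/N)}{2N}.
\]
By Jensen's inequality it suffices to bound $\E\int_KR^p\,d\zeta$. We have $T\leq N$, and $T\prec1$ by \eqref{Gbound}. Set $b=4p+6$ and distinguish three cases.

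If $s_{\min}>N^{-1-\epsilon/2}$, then $R\leq\sum_j\eta^2/s_j^2\leq2N^{-\epsilon}T$.

If $N^{-1-b}<s_{\min}\leq N^{-1-\epsilon/2}$, we use $\log(1+x)\leq(1+\log(1+x))\frac{x}{1+x}$ with $x=(Ns_j)^{-2}$. This gives $R=O(T\log N)$. By \eqref{lsv}, this case has probability at most $N^{-\epsilon/4}$ for each $\zeta$.

The remaining case has probability at most $N^{-b/2}$ for each $\zeta$. We always have
\[
0\leq R\leq N\log(1+\|X-w\|^2)+2\sum_j\log_+\frac1{|z_j-w|}.
\]
All powers of the logarithm are locally integrable, so $\E\int_KR^{2p}\,d\zeta\leq N^{2p+1}$ for large $N$. By Cauchy--Schwarz this case contributes $O(N^{p+1/2-b/4})=O(N^{-1})$.

Altogether $\E\int_KR^p\,d\zeta=O(N^{-\epsilon/4+\delta})$ for every $\delta>0$.
\end{proof}

\begin{lemma}\label{Lbound}
For $X\in\mc X$ and fixed $f\in C_c^\infty(\C)$ we have $L_\eta(f)\prec1$.
\end{lemma}
\begin{proof}
Fix $\delta>0$ and write
\[
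\ell_\eta(w)=\ell_N(w)-\int_\eta^N\Im\tr G_w(y)\,dy .
\]
The first term is $2N\log N+O_\prec(1)$. By \eqref{mono} and Proposition \ref{ll}, the integral over $y\leq N^{-1+\delta}$ is $O_\prec(N^\delta)$. In the remaining integral we may replace $\tr G_w$ by $2Nm_w$ at a cost $O_\prec(1)$. Thus $L_\eta(f)=c_N+O_\prec(N^\delta)$, where $c_N$ is deterministic and is the same for all $X\in\mc X$. For $X=B$ we have $\E|L_\eta(f)|=O(1)$ by Lemma \ref{reg}, \eqref{girko} and Proposition \ref{gin}. Hence $c_N\prec N^\delta$, and $\delta$ was arbitrary.
\end{proof}

\section{Replacement of Entries}

From now on $G:=G_w(\eta)$. Let $\partial_{ab}$ and $\bar\partial_{ab}$ be the Wirtinger derivatives with respect to $X_{ab}$ and $\bar X_{ab}$. Since $\det(\mc H_w-i\eta)=(-1)^Ne^{\ell_\eta(w)}$, we have
\begin{equation}\label{der}
\begin{aligned}
\partial_{ab}\ell_\eta&=G_{N+b,a},&\qquad \partial_{ab}G_{uv}&=-G_{ua}G_{N+b,v},\\
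\bar\partial_{ab}\ell_\eta&=G_{a,N+b},& \bar\partial_{ab}G_{uv}&=-G_{u,N+b}G_{av}.
\end{aligned}
\end{equation}
Call a function of $X$ \emph{admissible} if it is a sum of $O(1)$ products, each having $O(1)$ factors of the form
\[
L_\eta(f)\qquad\text{or}\qquad\int_K\varphi(\zeta)\,G_{u_1v_1}\cdots G_{u_rv_r}\,d\zeta,
\]
with $f$ fixed and $\|\varphi\|_\infty=O(1)$. Its \emph{degree} is the largest number of resolvent entries in one product. By \eqref{der}, differentiation preserves admissibility and raises the degree by at most one.

In what follows all degrees are bounded by an absolute constant. We write $\mc O(N^{-a})$ for $O(N^{-a+C\epsilon})$ with $C$ absolute, and
\[
u\approx v\quad\text{means}\quad u-v=\mc O(N^{-1/2}).
\]
For a position $e=(a,b)$, let $X^{e,x}$ be the matrix $X$ with $X_e$ replaced by $x$.

\begin{lemma}\label{adm}
If $\Psi$ is admissible of degree $r$ and $X\in\mc X$, then
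\[
\sup_{|x|\leq N^{-1/3}}|\Psi(X^{e,x})|\prec N^{r\epsilon}.
\]
Moreover, $|\Psi|\leq N^{O(1)}$ on all matrices. In particular $\E|\Psi(X)|=\mc O(1)$.
\end{lemma}
\begin{proof}
By \eqref{Gbound} we have $\|G\|_{\max}\prec N^\epsilon$. Let $G'$ be the resolvent for $X^{e,x}$. Since $X_e\prec N^{-1/2}$, we may assume $|X_e|\leq N^{-1/3}$, and then the resolvent identity gives
\[
\|G'\|_{\max}\leq\|G\|_{\max}+4N^{-1/3}\|G\|_{\max}\|G'\|_{\max}.
\]
As $\epsilon<1/4$, it follows that $\|G'\|_{\max}\prec N^\epsilon$, simultaneously in $x$ and $\zeta$. By \eqref{der}, $L_\eta(f)$ changes by $O_\prec(N^{-1/3+\epsilon})$, so it remains $O_\prec(1)$ by Lemma \ref{Lbound}. This proves the first claim. The second follows from $\|G\|\leq\eta^{-1}$ and, after one integration by parts in $L_\eta(f)$, from $|\partial_w\ell_\eta|\leq N/\eta$.
\end{proof}

\begin{lemma}
Let $\Psi$ be admissible and $X\in\mc X$. Then
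\begin{equation}\label{stein}
\E X_e\Psi=\frac1N\E\bar\partial_e\Psi+\mc O(N^{-3/2}),\qquad \E\bar X_e\Psi=\frac1N\E\partial_e\Psi+\mc O(N^{-3/2}).
\end{equation}
If $X'\in\mc X$ differs from $X$ only in the law of the entry $e$, then
\begin{equation}\label{swap}
\E\Psi(X')-\E\Psi(X)=\sum_{3\leq p+q\leq4}O(N^{-(p+q)/2})\,\E\,\partial_e^p\bar\partial_e^q\Psi(X)+\mc O(N^{-5/2}).
\end{equation}
In particular, this difference is $\mc O(N^{-3/2})$.
\end{lemma}
\begin{proof}
Taylor's formula gives
\[
\Psi(X)=\sum_{p+q<n}\frac{X_e^p\bar X_e^q}{p!\,q!}\,\partial_e^p\bar\partial_e^q\Psi(X^{e,0})+R_n .
\]
By Lemma \ref{adm}, $\E|R_n|=\mc O(N^{-n/2})$ and $\E|X_eR_n|=\mc O(N^{-(n+1)/2})$. The matrix $X^{e,0}$ is independent of $X_e$. Taking $n=2$, we find for every admissible $\Psi$ that
\begin{equation}\label{back}
\E\Psi(X^{e,0})=\E\Psi(X)+\mc O(N^{-1}).
\end{equation}
For \eqref{stein}, multiply the expansion with $n=2$ by $X_e$ or $\bar X_e$, use \eqref{A}, and apply \eqref{back} to the surviving derivative. For \eqref{swap}, subtract the expansions with $n=5$ for $X$ and $X'$. The terms with $p+q\leq2$ cancel by \eqref{A}, and we apply \eqref{back} to the others.
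\end{proof}

For a differential operator $\mc D$ with constant coefficients, define
\[
[\mc D]=[\mc D]_X:=\E(\mc D\Phi)(X).
\]
For a matrix $V$ put $\partial_V:=\sum V_{ab}\partial_{ab}$ and $\bar\partial_V:=\sum\bar V_{ab}\bar\partial_{ab}$. We abbreviate
\[
\Lambda_V:=\partial_V\bar\partial_V,\qquad\Lambda_{ab}:=\partial_{ab}\bar\partial_{ab}.
\]
The \emph{charge at $c$} of $\partial_{ab}$ is $\delta_{ac}-\delta_{bc}$, and that of $\bar\partial_{ab}$ is the opposite. The charge of a monomial in these derivatives is the sum of the charges of its factors.

Our first symmetry is $\Phi(UXU^*)=\Phi(X)$ for unitary $U$. The law of $X$ does not share it, but it nearly does when $U$ moves only a few coordinates.

\begin{lemma}\label{inv}
Let $X\in\mc X$.
\begin{enumerate}
\item[(i)] If a monomial $\mc D$ has non-zero charge at $c$, then $[\mc D]\approx0$. If in addition row $c$ and column $c$ of $X$ are Gaussian, then $[\mc D]=0$.
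\item[(ii)] Let $V$ be a fixed matrix supported on the upper left $3\times3$ block, and let $U$ be a unitary matrix acting only on the first three coordinates. Then $[\Lambda_V^m]\approx[\Lambda_{UVU^*}^m]$ for $m=1,2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mc D^U$ be obtained from $\mc D$ by replacing each direction $V$ with $UVU^*$. Differentiating the symmetry gives $(\mc D^U\Phi)(UXU^*)=(\mc D\Phi)(X)$.

Suppose that $U$ acts only on a set $I$ of at most three coordinates. If the rows and columns of $X$ indexed by $I$ are Gaussian, then $UXU^*$ has the law of $X$, and so $[\mc D^U]=[\mc D]$. In general we can make these $O(N)$ entries Gaussian one at a time. By \eqref{swap} the total cost is $\mc O(N^{-1/2})$. This proves (ii).

For (i), let $U$ multiply coordinate $c$ by $e^{i\theta}$. Then $\mc D^U=e^{iq\theta}\mc D$, where $q$ is the charge at $c$, and we choose $\theta=\pi/q$.
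\end{proof}

\section{Proof of Theorem \ref{thm1}}

For $\theta\in[0,1]$, let $X^\theta\in\mc X$ have i.i.d.\ entries whose law is $\theta$ times that of $A_{11}$ plus $1-\theta$ times that of $B_{11}$. Differentiating the product measure gives
\[
\frac d{d\theta}\E\Phi(X^\theta)=\sum_e\Big(\E\Phi\big((X^\theta)^{e,A_e}\big)-\E\Phi\big((X^\theta)^{e,B_e}\big)\Big),
\]
where $A$ and $B$ are independent of $X^\theta$. We compare both terms with $\E\Phi(X^\theta)$ using \eqref{swap}. The $N$ diagonal positions contribute $\mc O(N^{-1/2})$, as do all the remainders together. The off-diagonal positions are equivalent under permutations of the indices. Hence
\begin{equation}\label{flow}
\frac d{d\theta}\E\Phi(X^\theta)=\sum_{3\leq p+q\leq4}O\big(N^{2-(p+q)/2}\big)\,[\partial_{12}^p\bar\partial_{12}^q]_{X^\theta}+\mc O(N^{-1/2}).
\end{equation}
The next two lemmas cover all the terms in this sum.

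\begin{lemma}\label{third}
If $X\in\mc X$, $p\neq q$ and $p+q\leq4$, then $[\partial_{12}^p\bar\partial_{12}^q]=\mc O(N^{-1})$.
\end{lemma}

\begin{lemma}\label{fourth}
If $X\in\mc X$ has identically distributed entries, then $[\Lambda_{12}^2]\approx0$.
\end{lemma}

They show that \eqref{flow} is $\mc O(N^{-1/2})$ uniformly in $\theta$, and the theorem follows on integrating over $[0,1]$. Lemma \ref{third} is proved in Section \ref{sec:third} and Lemma \ref{fourth} in Section \ref{sec:fourth}.

\section{Terms with Non-Zero Charge}\label{sec:third}

\begin{proof}[Proof of Lemma \ref{third}]
The monomial $\mc D=\partial_{12}^p\bar\partial_{12}^q$ has non-zero charge at both $1$ and $2$. Replace the entries of the first row and column by Gaussians, one at a time. At the end $[\mc D]=0$ by Lemma \ref{inv}(i), so it suffices to add up the changes in $[\mc D]$.

The positions $(1,2)$ and $(2,1)$ cost $\mc O(N^{-3/2})$ each. For any other position $e$ in the first row or column, the monomials $\partial_e^{p'}\bar\partial_e^{q'}\mc D$ still have non-zero charge at $2$. Every intermediate matrix lies in $\mc X$, so Lemma \ref{inv}(i) gives $[\partial_e^{p'}\bar\partial_e^{q'}\mc D]\approx0$. By \eqref{swap} with $\Psi=\mc D\Phi$, the position $e$ costs $\mc O(N^{-2})$. There are fewer than $2N$ such positions.
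\end{proof}

\section{The Fourth Order Term}\label{sec:fourth}

In this section $X\in\mc X$ has identically distributed entries, so $[\mc D]$ is unchanged by any permutation of the indices in $\mc D$. The following lemma expresses the other two symmetries.

\begin{lemma}
Let $\mc D$ be a monomial of order at most two in the derivatives $\partial_{ab},\bar\partial_{ab}$ with $a,b\leq2$. Let $d$ be the number of its factors of the form $\partial_{1b}$, and $\bar d$ the number of the form $\bar\partial_{1b}$. Then
\begin{align}
[\partial_{33}\mc D]&\approx0,\label{T}\\
[\Lambda_{13}\mc D]&\approx z[\partial_{11}\mc D]-d[\mc D],\label{W}\\
[\Lambda_{13}\mc D]&\approx\bar z[\bar\partial_{11}\mc D]-\bar d[\mc D].\label{Wbar}
\end{align}
\end{lemma}
\begin{proof}
Consider the first order operators that shift the diagonal and rescale the first row of $X-z$:
\[
\mc T:=\frac1N\sum_{a=1}^N\partial_{aa},\qquad \mc R:=\sum_{b=1}^NX_{1b}\partial_{1b}-z\partial_{11}.
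\]
Since $\ell_\eta$ depends only on $X-w$, we have $\mc T\ell_\eta=-N^{-1/2}\partial_\zeta\ell_\eta$. Integration by parts gives
\[
\mc TL_\eta(f)=N^{-1/2}L_\eta(\partial_\zeta f).
\]
Next, the $(1,1)$ entry of the identity $(\mc H_w-i\eta)G=1$ reads $\sum_b(X-w)_{1b}G_{N+b,1}=1+i\eta G_{11}$. By \eqref{der},
\[
\mc R\ell_\eta=1+i\eta G_{11}+N^{-1/2}\zeta G_{N+1,1}.
\]
The constant $1$ disappears on integration against $\Delta f$, leaving
\[
\mc RL_\eta(f)=\frac{N^{-1/2}}{4\pi}\int\Delta f(\zeta)\big(i\sqrt N\eta\,G_{11}+\zeta G_{N+1,1}\big)\,d\zeta .
\]
By the product rule, $\mc T\Phi$ and $\mc R\Phi$ are each equal to $N^{-1/2}$ times an admissible function. These are identities on the whole space of matrices, so we may differentiate them. Lemma \ref{adm} then gives
\[
\E\,\mc D\mc T\Phi\approx0,\qquad\E\,\mc D\mc R\Phi\approx0 .
\]

The first relation says that $N^{-1}\sum_a[\partial_{aa}\mc D]\approx0$. The terms with $a\geq3$ are all equal and the other two are $\mc O(1)$, which proves \eqref{T}.

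In the second relation we use the commutation rule $\mc D\mc R=\mc R\mc D+d\,\mc D$, and apply \eqref{stein} to each of the $N$ terms $\E X_{1b}\partial_{1b}\mc D\Phi$. The errors add up to $\mc O(N^{-1/2})$, and we obtain
\[
\frac1N\sum_{b=1}^N[\Lambda_{1b}\mc D]-z[\partial_{11}\mc D]+d[\mc D]\approx0 .
\]
Again the terms with $b\geq3$ are all equal, which proves \eqref{W}. Since $\ell_\eta$ is real, the same argument applies to the conjugate operator $\sum_b\bar X_{1b}\bar\partial_{1b}-\bar z\bar\partial_{11}$ and gives \eqref{Wbar}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fourth}]
We begin at second order. Taking $\mc D=1$ in \eqref{W} and \eqref{T}, we get
\begin{equation}\label{s1}
[\Lambda_{12}]\approx z[\partial_{11}]\approx0 .
\end{equation}
The matrices $E_{11}-E_{22}$ and $E_{12}+E_{21}$ are conjugate under a unitary acting on the first two coordinates. By Lemma \ref{inv}(ii) with $m=1$,
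\[
2[\Lambda_{11}]-2[\partial_{22}\bar\partial_{11}]\approx2[\Lambda_{12}]+2[\partial_{12}\bar\partial_{21}].
\]
Here $[\partial_{22}\bar\partial_{11}]\approx0$ by \eqref{T}. Also $[\partial_{12}\bar\partial_{21}]\approx0$, because this monomial has charge $2$ at the index $1$. With \eqref{s1} we conclude that
\begin{equation}\label{s2}
[\Lambda_{11}]\approx0 .
\end{equation}

We now raise the order twice. Taking $\mc D=\partial_{11}$ in \eqref{Wbar}, so that $\bar d=0$, and using \eqref{s2}, we find
\[
[\Lambda_{12}\partial_{11}]\approx\bar z[\Lambda_{11}]\approx0 .
\]
Taking $\mc D=\Lambda_{12}$ in \eqref{W}, so that $d=1$, and using \eqref{s1}, we find
\begin{equation}\label{s3}
[\Lambda_{13}\Lambda_{12}]\approx z[\partial_{11}\Lambda_{12}]-[\Lambda_{12}]\approx0 .
\end{equation}

Finally, a rotation of the second and third coordinates conjugates $E_{12}$ to $(E_{12}+E_{13})/\sqrt2$. We apply Lemma \ref{inv}(ii) with $m=2$, and use part (i) to discard the monomials with non-zero charge at $2$:
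\[
[\Lambda_{12}^2]\approx\frac14\big[(\partial_{12}+\partial_{13})^2(\bar\partial_{12}+\bar\partial_{13})^2\big]\approx\frac14\big[\Lambda_{12}^2+4\Lambda_{12}\Lambda_{13}+\Lambda_{13}^2\big].
\]
Since $[\Lambda_{13}^2]=[\Lambda_{12}^2]$, this says that $[\Lambda_{12}^2]\approx2[\Lambda_{12}\Lambda_{13}]$. The lemma follows from \eqref{s3}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

Choose $\epsilon$ so small that the error in Theorem \ref{thm1} tends to zero, and let $f_1,\dots,f_k\in C_c^\infty(\C)$. For $X=A$ and for $X=B$, Lemmas \ref{Lbound}, \ref{adm} and \ref{reg} give the $L^k$ bounds
\[
\|L_\eta(f_j)\|_k\leq N^\delta,\qquad\|L_\eta(f_j)-L_0(f_j)\|_k\leq N^{-\epsilon/(5k)}
\]
for any $\delta>0$ and large $N$. Take $\delta=\epsilon/(5k^2)$. By H\"older's inequality we can replace $L_\eta$ with $L_0$ in $\E\Phi$, one factor at a time, with a total error $o(1)$. Theorem \ref{thm1} therefore yields, for every $k$,
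\begin{equation}\label{moments}
\E\prod_{j=1}^kL_0(f_j)\Big|_{X=A}-\E\prod_{j=1}^kL_0(f_j)\Big|_{X=B}\longrightarrow0 .
\end{equation}

Suppose first that $f(\boldsymbol\zeta)=f_1(\zeta_1)\cdots f_k(\zeta_k)$. By \eqref{girko} and inclusion--exclusion, the sum over distinct indices in \eqref{main} is a fixed polynomial in the statistics $L_0(\prod_{j\in J}f_j)$, where $\emptyset\neq J\subset\{1,\dots,k\}$. Thus \eqref{main} follows from \eqref{moments} and Proposition \ref{gin}.

A general $f\in C_c(\C^k)$ is a uniform limit of linear combinations $\tilde f$ of such products, all supported in $K^k$ for one compact set $K$. Let $\chi\in C_c^\infty(\C)$ be non-negative and equal to one on $K$. Replacing $f$ by $\tilde f$ changes the expectation in \eqref{main} by at most $\|f-\tilde f\|_\infty\,\E L_0(\chi)^k$. The moment $\E L_0(\chi)^k$ is bounded in $N$ for $B$ by Proposition \ref{gin}, and hence for $A$ by \eqref{moments}. Letting $\tilde f\to f$ completes the proof. \qed

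\end{document}
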